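\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Trh}{\operatorname{Tr}^{\hbar}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EHF}{\mathcal{E}^{\hbar}_{\mathrm{HF}}}
\newcommand{\EVP}{\mathcal{E}_{\mathrm{VP}}}
\newcommand{\EHFm}{\mathcal{E}^{\hbar}_{\mathrm{HF};\min}}
\newcommand{\EVPm}{\mathcal{E}_{\mathrm{VP};\min}}
\newcommand{\Aq}{\mathcal{A}_{\mathrm{qm}}}
\newcommand{\Ac}{\mathcal{A}_{\mathrm{cm}}}
\newcommand{\Mq}{\mathbf{M}_{\mathrm{qm}}}
\newcommand{\Mc}{\mathbf{M}_{\mathrm{cm}}}
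\newcommand{\Kq}{K_{\mathrm{qm}}}
\newcommand{\Kc}{K_{\mathrm{cm}}}

\title[Semiclassical equivalence of white dwarf models: a short proof]{A short proof of the semiclassical equivalence of the Hartree-Fock and Vlasov-Poisson white dwarf models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Jin and Seok proved that, below the quantum critical mass, the energies, densities and potentials of relativistic Hartree-Fock ground states converge as $\hbar\to0$ to those of the fermionic Vlasov-Poisson ground state. We give a short proof of their theorem. Its main step is a pointwise bound on the Hartree-Fock density, uniform in $\hbar$, which follows from Bessel's inequality and the positivity of the relativistic heat kernel. Coherent states and one interpolation inequality then reduce the theorem to the classical variational problem. The argument uses no Weyl law and no eigenvalue counting, and it gives the rate $O(\hbar)$ for the energies.
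\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds and setup}
In a white dwarf, gravity is balanced by the pressure that the exclusion principle creates in the electron gas. Chandrasekhar \cite{C} found that this balance is possible only below a critical mass, and Lieb and Yau \cite{LY} derived his theory from many-body quantum mechanics. Two mean-field theories lie between these descriptions, a quantum one \cite{LeLe} and a kinetic one \cite{JS}. Their ground states were compared by Hong, Jin and Seok \cite{HJS}, whose setting we now recall.

For a density $\sigma$ on $\R^3$, put
\[
\Phi[\sigma]=-\frac1{|x|}*\sigma,\qquad D(\sigma,\sigma')=\iint\frac{\overline{\sigma(x)}\sigma'(y)}{|x-y|}\,dxdy,\qquad D(\sigma)=D(\sigma,\sigma).
\]
With $\hat\sigma(\xi)=\int\sigma(x)e^{-ix\cdot\xi}dx$, we have
\begin{equation}\label{Fourier}
D(\sigma)=\frac1{4\pi}\|\nabla\Phi[\sigma]\|_2^2=\frac1{2\pi^2}\int\frac{|\hat\sigma(\xi)|^2}{|\xi|^2}\,d\xi .
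\end{equation}

\subsubsection{Relativistic Hartree-Fock formulation}
Let $0<\hbar\le1$, and write
\[
h=2\pi\hbar,\qquad \Trh=h^3\Tr,\qquad \Lambda=\sqrt{1-\hbar^2\Delta}.
\]
The class $\Aq$ consists of the self-adjoint operators $0\le\gamma\le1$ on $L^2(\R^3)$ with $\Tr(\Lambda\gamma)<\infty$, where such traces are taken in the sense of quadratic forms. Those of mass $\Trh\gamma=M$ form $\Aq(M)$. The density, the potential and the kernel of the exchange operator of $\gamma$ are
\[
\rho^\hbar_\gamma(x)=h^3\gamma(x,x),\qquad \Phi^\hbar_\gamma=\Phi[\rho^\hbar_\gamma],\qquad X^\hbar_\gamma(x,y)=\frac{h^3\gamma(x,y)}{|x-y|}.
\]
A quantum white dwarf is a minimizer for
\begin{equation}\label{varHF}
\begin{gathered}
\EHFm(M)=\inf_{\gamma\in\Aq(M)}\EHF(\gamma),\\
\EHF(\gamma)=\Trh\big((\Lambda-1)\gamma\big)-\tfrac12D(\rho^\hbar_\gamma)+\tfrac12\Trh(X^\hbar_\gamma\gamma).
\end{gathered}
\end{equation}
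The quantum critical mass is $\Mq=(2\Kq)^{3/2}$, where
\begin{equation}\label{Kq}
\Kq=\inf_{0\ne\gamma\in\Aq}\frac{\|\gamma\|^{1/3}(\Trh\gamma)^{2/3}\,\Trh(|\hbar\nabla|\gamma)}{D(\rho^\hbar_\gamma)} .
\end{equation}
This constant is positive (see \cite{Daubechies,LY}), and the powers of $\hbar$ in the quotient cancel.

\begin{theorem}[Lenzmann-Lewin \cite{LeLe}; see {\cite[Theorem 1.1]{HJS}} for this model]\label{thm:quantum}
Let $0<M<\Mq$.
\begin{enumerate}[$(i)$]
\item The infimum in \eqref{varHF} is attained.
\item Every minimizer can be written as $\gamma=\sum_jn_j|u_j\rangle\langle u_j|$, where $0<n_j\le1$ and the $u_j\in H^1(\R^3)$ are orthonormal and satisfy
\begin{equation}\label{EL}
\big(\Lambda-1+\Phi^\hbar_\gamma+X^\hbar_\gamma\big)u_j=\varepsilon_ju_j,\qquad\varepsilon_j\le0.
\end{equation}
\end{enumerate}
\end{theorem}

\subsubsection{Relativistic Vlasov-Poisson formulation}
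The class $\Ac$ consists of the functions $0\le f(q,p)\le1$ on $\R^3\times\R^3$ with $(1+|p|)f\in L^1$. Those of mass $\iint f=M$ form $\Ac(M)$. Set $\rho_f=\int f(\cdot,p)\,dp$, $\Phi_f=\Phi[\rho_f]$ and $T(p)=\sqrt{1+|p|^2}-1$. A kinetic white dwarf is a minimizer for
\begin{equation}\label{varVP}
\EVPm(M)=\inf_{f\in\Ac(M)}\EVP(f),\qquad \EVP(f)=\iint T(p)f\,dqdp-\tfrac12D(\rho_f).
\end{equation}
The classical critical mass is $\Mc=(2\Kc)^{3/2}$, where
\begin{equation}\label{Kc}
\Kc=\inf_{0\ne f\in\Ac}\frac{\|f\|_\infty^{1/3}\|f\|_1^{2/3}\,\||p|f\|_1}{D(\rho_f)}>0 .
\end{equation}

\begin{theorem}[Jang-Seok \cite{JS}; see {\cite[Theorem 1.3]{HJS}}]\label{thm:classical}
Let $0<M<\Mc$.
\begin{enumerate}[$(i)$]
\item The problem \eqref{varVP} has a minimizer $\Q$, and all other minimizers are spatial translates of $\Q$.
\item Every minimizing sequence has a subsequence $\{f_n\}$ such that, after spatial translations, $D(\rho_{f_n}-\rho_\Q)\to0$.
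\end{enumerate}
\end{theorem}

The density $\rho_\Q$ is Chandrasekhar's profile, whose uniqueness is due to Lieb and Yau \cite{LY}.

\subsection{Statement of the main result}
Since $\Mq\le\Mc$ (Lemma \ref{lem:mass}), both problems have minimizers when $M<\Mq$.

\begin{theorem}\label{thm:main}
Let $0<M<\Mq$. For $0<\hbar\le1$, let $\Q_\hbar$ be any minimizer for \eqref{varHF}, and let $\Q$ be a minimizer for \eqref{varVP}. The $\Q_\hbar$ can be translated in space so that, as $\hbar\to0$,
\begin{enumerate}[$(i)$]
\item $\EHFm(M)=\EVPm(M)+O(\hbar)$;
\item $\rho^\hbar_{\Q_\hbar}\rightharpoonup\rho_\Q$ weakly in $L^r(\R^3)$ for all $1<r<\infty$, and weakly-$*$ in $L^\infty(\R^3)$;
\item $\|\Phi^\hbar_{\Q_\hbar}-\Phi_\Q\|_{\dot H^1(\R^3)\cap C^1(\R^3)}\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[$(i)$]
\item With $o(1)$ in place of $O(\hbar)$, this is the main theorem of \cite{HJS}.
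\item Comparing energies through coherent states is a classical method; see Lieb \cite{Lieb}, Lieb-Yau \cite{LY} and Fournais-Lewin-Solovej \cite{FLS}. For the Hartree-Fock-Bogoliubov model of a star, the convergence of the energy was already noted in \cite{LeLe}. D.-T. Nguyen \cite{DTN} combined this method with concentration-compactness to find the limiting density near the critical mass. An energy bound controls the density only in $L^1\cap L^{4/3}$, however. The additional difficulty in Theorem \ref{thm:main} is to reach every $L^r$ and $C^1$.
\item Theorems \ref{thm:quantum} and \ref{thm:classical} are also the starting point of \cite{HJS}. For completeness, the appendix proves Theorem \ref{thm:quantum} $(ii)$ and the case of Theorem \ref{thm:classical} $(ii)$ that we use. Thus only existence and the classical uniqueness, which the statement presupposes, are taken from the literature on the two models.
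\end{enumerate}
\end{remark}

The proof in \cite{HJS}, which develops the method of Choi-Hong-Seok \cite{CHS}, compares each minimizer with a state of the other model built from its potential. This requires a Weyl law for $\hbar$-dependent operators, a Cwikel-Lieb-Rozenblum bound, and uniform control of the chemical potentials. Uniform regularity is obtained there from the smoothness of the orbitals, an extended Lieb-Thirring inequality, and estimates on the second and fourth powers of the mean-field operator.

We replace all of these by one pointwise estimate. Collect the orbitals into an $\ell^2$-valued function $U$ with $|U|^2=\rho^\hbar_\gamma$. The exchange operator acts on $U$, pointwise, no more strongly than the potential does, so \eqref{EL} gives $|\Lambda U|\le(1+2\|\Phi^\hbar_\gamma\|_\infty)|U|$. Positivity of $e^{-t\Lambda}$ and Bessel's inequality turn this into
\[
\rho^\hbar_\gamma\le32\pi\big(1+2\|\Phi^\hbar_\gamma\|_\infty\big)^3 .
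\]
On the other hand, when $D(\rho_\gamma^\hbar)$ is bounded, $\|\Phi^\hbar_\gamma\|_\infty$ grows at most like $\|\rho^\hbar_\gamma\|_\infty^{1/5}$. The density is therefore bounded. After that, passing between the two models by coherent states costs only $O(\hbar)$ in energy.

The ingredients of this estimate have a history. Bounding the density of a spectral projection by a heat kernel is standard for local potentials; see Frank-Merz \cite{FM} for a recent relativistic use. Differential inequalities for $\sqrt\rho$ go back to M. and T. Hoffmann-Ostenhof \cite{HO}, and pointwise limits of nonrelativistic Hartree-Fock densities were obtained by Conlon \cite{Conlon} and N. N. Nguyen \cite{NNN}. A loop between the potential and a norm of the density is also closed in \cite[Lemma 3.1]{HJS}. Our contribution is the direct route to $L^\infty$ in the presence of the exchange term, and the shorter proof that results.

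\subsection{Notations}
We write $\|\cdot\|_r$ for the $L^r$ norm and $\|\cdot\|$ for the operator norm. The norm of $u$ in $\dot H^1\cap C^1$ is $\|\nabla u\|_2+\|u\|_\infty+\|\nabla u\|_\infty$. The symbol $\lesssim$ hides an absolute constant, while $C$ may depend on $M$ but never on $\hbar$. The map $u\mapsto\tilde u$, with $\tilde u(p)=h^{-3/2}\hat u(p/\hbar)$, is unitary on $L^2(\R^3)$. The momentum densities of $f\in\Ac$ and of $\gamma=\sum_jn_j|u_j\rangle\langle u_j|\in\Aq$ are
\[
\tau_f=\int f(q,\cdot)\,dq,\qquad \tau^\hbar_\gamma=h^3\sum_jn_j|\tilde u_j|^2 .
\]

\subsection{Outline of the paper}
Section \ref{sec:ineq} collects the elementary inequalities. Section \ref{sec:density} proves the density bound, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Key inequalities and critical masses}\label{sec:ineq}

\subsection{Potential estimates}
The following lemma is used once for the density bound and once for the convergence in $C^1$.

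\begin{lemma}[Interpolation inequality]\label{lem:interp}
If $\sigma\in L^1\cap L^\infty(\R^3)$, then $\Phi[\sigma]$ is of class $C^1$ and
\[
\|\Phi[\sigma]\|_\infty\lesssim\|\sigma\|_\infty^{1/5}D(\sigma)^{2/5},\qquad
\|\nabla\Phi[\sigma]\|_\infty\lesssim\|\sigma\|_\infty^{3/5}D(\sigma)^{1/5}.
\]
\end{lemma}

\begin{proof}
The function $\Phi=\Phi[\sigma]$ is $C^1$ because $|x|^{-1}$ and its gradient lie in $L^1+L^\infty$. As $\Delta\Phi=4\pi\sigma$, we have
\[
\Phi=e^{t\Delta}\Phi-4\pi\int_0^te^{s\Delta}\sigma\,ds\qquad(t>0).
\]
Let $k\in\{0,1\}$. Then $\|\nabla^ke^{s\Delta}\sigma\|_\infty\lesssim s^{-k/2}\|\sigma\|_\infty$, while \eqref{Fourier} and the Cauchy-Schwarz inequality give
\[
\|\nabla^ke^{t\Delta}\Phi\|_\infty\lesssim\int|\xi|^{k-2}e^{-t|\xi|^2}|\hat\sigma(\xi)|\,d\xi\lesssim t^{-k/2-1/4}D(\sigma)^{1/2}.
\]
Hence $\|\nabla^k\Phi\|_\infty\lesssim t^{-k/2}\big(t\|\sigma\|_\infty+t^{-1/4}D(\sigma)^{1/2}\big)$. For $\sigma\ne0$, choose $t^{5/4}=D(\sigma)^{1/2}/\|\sigma\|_\infty$.
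\end{proof}

\subsection{Exchange term estimates}
The next facts are standard; compare \cite[Section 2]{LeLe}. They rest on Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$ (see \cite{Herbst}) and on the Cauchy-Schwarz bound
\begin{equation}\label{CS}
|h^3\gamma(x,y)|^2\le\rho^\hbar_\gamma(x)\rho^\hbar_\gamma(y).
\end{equation}

\begin{lemma}[Exchange term estimates]\label{lem:exchange}
For $\gamma\in\Aq$, the potential $\Phi^\hbar_\gamma$ is bounded, $0\le X^\hbar_\gamma\le-\Phi^\hbar_\gamma$ as operators, and
\[
0\le\Trh(X^\hbar_\gamma\gamma)\lesssim\hbar^2\Trh(|\hbar\nabla|\gamma).
\]
\end{lemma}

\begin{proof}
Kato's inequality gives $|\Phi^\hbar_\gamma|\le\frac\pi2\Trh(|\nabla|\gamma)<\infty$. Writing $\gamma=\sum_jn_j|u_j\rangle\langle u_j|$, we have $\langle u,X^\hbar_\gamma u\rangle=h^3\sum_jn_jD(\overline{u_j}u)\ge0$. By \eqref{CS},
\[
2|h^3\gamma(x,y)u(x)u(y)|\le\rho^\hbar_\gamma(y)|u(x)|^2+\rho^\hbar_\gamma(x)|u(y)|^2,
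\]
whence $X^\hbar_\gamma\le-\Phi^\hbar_\gamma$. Finally, Kato's inequality in $x$ for fixed $y$, together with $\gamma^2\le\gamma$, yields
\[
\Trh(X^\hbar_\gamma\gamma)=h^6\iint\frac{|\gamma(x,y)|^2}{|x-y|}\,dxdy\le\frac\pi2h^6\Tr(|\nabla|\gamma).\qedhere
\]
\end{proof}

\subsection{Coherent states}
Let $G(x)=(\pi\hbar)^{-3/2}e^{-|x|^2/\hbar}$ and $\varphi_{q,p}(x)=G(x-q)^{1/2}e^{ip\cdot x/\hbar}$. To $f\in\Ac$ and $\gamma\in\Aq$ we associate the usual Toeplitz operator and Husimi function,
\[
\gamma_f=h^{-3}\iint f(q,p)\,|\varphi_{q,p}\rangle\langle\varphi_{q,p}|\,dqdp,\qquad f_\gamma(q,p)=\langle\varphi_{q,p},\gamma\varphi_{q,p}\rangle .
\]
Apart from the exchange term, both energies are the same functional of the position and momentum densities:
\begin{equation}\label{F}
\EVP(f)=\mathcal F(\rho_f,\tau_f),\qquad \EHF(\gamma)=\mathcal F(\rho^\hbar_\gamma,\tau^\hbar_\gamma)+\tfrac12\Trh(X^\hbar_\gamma\gamma),
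\end{equation}
where $\mathcal F(\rho,\tau)=\int T\tau\,dp-\frac12D(\rho)$. Both maps act on these densities in the same way, so one inequality serves in both directions.

\begin{lemma}[Coherent state comparison]\label{lem:coherent}
\leavevmode
\begin{enumerate}[$(i)$]
\item If $f\in\Ac(M)$ and $\gamma\in\Aq(M)$, then $\gamma_f\in\Aq(M)$, $\|\gamma_f\|\le\|f\|_\infty$, $f_\gamma\in\Ac(M)$, and
\[
(\rho^\hbar_{\gamma_f},\tau^\hbar_{\gamma_f})=(G*\rho_f,G*\tau_f),\qquad(\rho_{f_\gamma},\tau_{f_\gamma})=(G*\rho^\hbar_\gamma,G*\tau^\hbar_\gamma).
\]
\item Let $(\rho,\tau)$ be the densities of an element of $\Ac(M)$ or $\Aq(M)$, and put $\delta_\hbar(\rho)=D(\rho)-D(G*\rho)$. Then
\begin{gather}
\mathcal F(G*\rho,G*\tau)\le\mathcal F(\rho,\tau)+\tfrac34M\hbar+\tfrac12\delta_\hbar(\rho),\label{smear}\\
D(\rho-G*\rho)\le\delta_\hbar(\rho)\le2\pi\hbar\|\rho\|_2^2 .\label{delta}
\end{gather}
For fixed $\rho$, we have $\delta_\hbar(\rho)\to0$ as $\hbar\to0$, even if $\rho\notin L^2$.
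\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\varphi_{q,p}|^2=G(\cdot-q)$ and $|\tilde\varphi_{q,p}|^2=G(\cdot-p)$, which gives the densities of $\gamma_f$. By Plancherel's theorem,
\[
h^{-3}\!\int|\langle\varphi_{q,p},u\rangle|^2dp=(G*|u|^2)(q),\qquad h^{-3}\!\int|\langle\varphi_{q,p},u\rangle|^2dq=(G*|\tilde u|^2)(p),
\]
which gives the densities of $f_\gamma$. Integrating once more shows that $0\le\gamma_f\le\|f\|_\infty$, and clearly $0\le f_\gamma\le1$. Convolution with $G$ preserves mass, and
\begin{equation}\label{moment}
\int|p|\,(G*\tau)\,dp\le\int|p|\,\tau\,dp+2M\sqrt\hbar,
\end{equation}
because $\int|y|^2G\,dy=\frac32\hbar$. This proves $(i)$.

Since $G$ is even and the Hessian of $T$ is at most the identity, Taylor's formula gives $G*T\le T+\frac34\hbar$. This is \eqref{smear}. Next, $\hat G(\xi)=e^{-\hbar|\xi|^2/4}$ satisfies
\[
(1-\hat G)^2\le1-\hat G^2\le\tfrac12\hbar|\xi|^2 .
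\]
Inserting this into \eqref{Fourier} gives \eqref{delta}. The last claim follows from \eqref{Fourier} by dominated convergence.
\end{proof}

\subsection{Critical masses}
The comparison of the two masses below is the argument of \cite[Lemma 2.4]{HJS}.

\begin{lemma}[Critical masses]\label{lem:mass}
We have $\Mq\le\Mc$. If $0<M<\Mq$, then $\kappa=\Kq M^{-2/3}-\frac12$ is positive and
\begin{equation}\label{coercive}
\EHF(\gamma)\ge\kappa D(\rho^\hbar_\gamma)-M\qquad\text{for all }\gamma\in\Aq(M).
\end{equation}
\end{lemma}

\begin{proof}
Insert $\gamma_f$ into \eqref{Kq} and let $\hbar\to0$. By Lemma \ref{lem:coherent} and \eqref{moment}, $\Kq$ is at most the quotient in \eqref{Kc}. Hence $\Kq\le\Kc$. For \eqref{coercive}, drop the exchange term and use $\Lambda\ge|\hbar\nabla|$ and \eqref{Kq}.
\end{proof}

\section{A pointwise bound for quantum white dwarfs}\label{sec:density}

The operator $e^{-t\Lambda}$ is convolution with a function $k_t$. This function is nonnegative, being a superposition of Gaussians by the subordination formula
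\[
e^{-t\Lambda}=\frac t{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-t^2/4s}e^{-s(1-\hbar^2\Delta)}\,ds .
\]
From $\hat k_t(\xi)=e^{-t\sqrt{1+\hbar^2|\xi|^2}}$ we read off
\begin{equation}\label{kernel}
\|k_t\|_1=e^{-t}\le1,\qquad h^3\|k_t\|_2^2=\int e^{-2t\sqrt{1+|p|^2}}\,dp\le\frac\pi{t^3}.
\end{equation}

\begin{proposition}[Density bound]\label{prop:density}
Let $0<M<\Mq$, let $\gamma$ be a minimizer for \eqref{varHF}, and write $\rho=\rho^\hbar_\gamma$ and $\Phi=\Phi^\hbar_\gamma$. Then
\begin{equation}\label{density}
\|\rho\|_\infty\le32\pi\big(1+2\|\Phi\|_\infty\big)^3\qquad\text{and}\qquad\|\rho\|_\infty\lesssim1+D(\rho)^3 .
\end{equation}
\end{proposition}

\begin{proof}
Put $X=X^\hbar_\gamma$, $b=\|\Phi\|_\infty$ and $B=1+2b$. By Lemma \ref{lem:exchange}, $b$ is finite and the operator in \eqref{EL} is bounded below by $-b$. With the orbitals of Theorem \ref{thm:quantum}, define
\[
U=\big(h^{3/2}n_j^{1/2}u_j\big)_j\in L^2(\R^3;\ell^2).
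\]
Operators act on $U$ componentwise, and $|U(x)|$ denotes the $\ell^2$ norm. Thus $|U|^2=\rho$.

\medskip\noindent\textbf{Step 1 (A pointwise bound for $\Lambda U$).}
By \eqref{CS} and Minkowski's inequality,
\[
|XU(x)|\le\int\frac{|U(x)||U(y)|}{|x-y|}\,|U(y)|\,dy=|\Phi(x)||U(x)|\le b|U(x)|.
\]
Equation \eqref{EL} reads $\Lambda u_j=(1+\varepsilon_j-\Phi)u_j-Xu_j$. Both $\varepsilon_j$ and $\Phi(x)$ lie in $[-b,0]$, so $|1+\varepsilon_j-\Phi|\le1+b$. Therefore
\begin{equation}\label{pointwise}
|\Lambda U|\le B|U|\qquad\text{a.e.}
\end{equation}

\noindent\textbf{Step 2 (The density is controlled by the potential).}
Take $t=1/(2B)$. Since each $u_j$ is in $H^1$,
\[
U=k_t*U+\int_0^tk_s*\Lambda U\,ds .
\]
For the first term, Bessel's inequality, $n_j\le1$ and \eqref{kernel} give
\[
|k_t*U(x)|^2=h^3\sum_jn_j\big|\langle k_t(x-\cdot),u_j\rangle\big|^2\le h^3\|k_t\|_2^2\le8\pi B^3=:L^2 .
\]
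For the second term we use \eqref{pointwise} and $k_s\ge0$. This yields
\[
|U|\le L+J*|U|,\qquad\text{where }J=B\int_0^tk_s\,ds\ge0,\quad\|J\|_1\le\tfrac12 .
\]
Let $w=\max\{|U|-2L,0\}$, which belongs to $L^2(\R^3)$. From $|U|\le2L+w$ we get $J*|U|\le L+J*w$, and so $w\le J*w$. Hence $\|w\|_2\le\frac12\|w\|_2$, that is, $w=0$. Thus $\rho\le4L^2$, which is the first inequality in \eqref{density}.

\medskip\noindent\textbf{Step 3 (Elimination of the potential).}
We now know that $\|\rho\|_\infty$ is finite, so Lemma \ref{lem:interp} applies and gives
\[
\|\rho\|_\infty\lesssim1+b^3\lesssim1+\|\rho\|_\infty^{3/5}D(\rho)^{6/5}.
\]
The second inequality in \eqref{density} follows by Young's inequality.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix $0<M<\Mq$. Write $\rho_\hbar=\rho^\hbar_{\Q_\hbar}$, and let $f_\hbar=f_{\Q_\hbar}\in\Ac(M)$ be the Husimi function of $\Q_\hbar$.

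\begin{lemma}[Upper bound on the quantum minimum energy]\label{lem:upper}
\[
\EHFm(M)\le\EVPm(M)+\tfrac12\delta_\hbar(\rho_\Q)+C\hbar .
\]
\end{lemma}

\begin{proof}
Use $\gamma_\Q\in\Aq(M)$ as a trial state, and apply \eqref{F} and Lemma \ref{lem:coherent}. Its exchange energy is $O(\hbar^2)$ by Lemma \ref{lem:exchange} and \eqref{moment}.
\end{proof}

\begin{lemma}[Lower bound on the quantum minimum energy]\label{lem:lower}
We have $\|\rho_\hbar\|_\infty\le C$ and $\delta_\hbar(\rho_\hbar)\le C\hbar$. Moreover,
\[
\EVPm(M)\le\EVP(f_\hbar)\le\EHFm(M)+C\hbar .
\]
\end{lemma}

\begin{proof}
Since $\delta_\hbar(\rho_\Q)\le D(\rho_\Q)$, Lemma \ref{lem:upper} and \eqref{coercive} give $D(\rho_\hbar)\le C$. By Proposition \ref{prop:density}, $\|\rho_\hbar\|_\infty\le C$. Then $\|\rho_\hbar\|_2^2\le CM$, and \eqref{delta} gives $\delta_\hbar(\rho_\hbar)\le C\hbar$. The energy inequality follows from \eqref{F} and Lemma \ref{lem:coherent}, because the exchange energy is nonnegative.
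\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $\delta_\hbar(\rho_\Q)\to0$, the two lemmas show that $\EVP(f_\hbar)\to\EVPm(M)$. So $\{f_\hbar\}$ is a minimizing sequence for \eqref{varVP} along any sequence $\hbar\to0$, and its densities $G*\rho_\hbar$ are uniformly bounded. By Theorem \ref{thm:classical},
\[
\inf_{a\in\R^3}D\big((G*\rho_\hbar)(\cdot-a)-\rho_\Q\big)\to0\qquad\text{as }\hbar\to0,
\]
since every sequence has a subsequence along which this holds. Translate each $\Q_\hbar$ so that $D(G*\rho_\hbar-\rho_\Q)\to0$. By \eqref{delta} and Lemma \ref{lem:lower}, $D(\rho_\hbar-G*\rho_\hbar)\le C\hbar$. The triangle inequality for the norm $D^{1/2}$ now gives
\begin{equation}\label{H1}
\frac1{4\pi}\|\nabla(\Phi^\hbar_{\Q_\hbar}-\Phi_\Q)\|_2^2=D(\rho_\hbar-\rho_\Q)\to0 .
\end{equation}

Taking the Laplacian, we see that $\rho_\hbar\to\rho_\Q$ as distributions. Since $\rho_\hbar$ is bounded in $L^1\cap L^\infty$, this proves $(ii)$ and shows that $\rho_\Q\in L^\infty$. Lemma \ref{lem:interp} with $\sigma=\rho_\hbar-\rho_\Q$, together with \eqref{H1}, proves $(iii)$. Finally, $\rho_\Q\in L^2$, so $\delta_\hbar(\rho_\Q)\le C\hbar$ by \eqref{delta}. Lemmas \ref{lem:upper} and \ref{lem:lower} then give $(i)$.
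\end{proof}

\appendix

\section{The self-consistent equation and classical compactness}

This appendix reproves the two quoted properties of the variational problems that were used above. Neither argument is new.

\subsection{Proof of Theorem \ref{thm:quantum} $(ii)$}
This is the bathtub principle for operators; compare \cite{BLS,LeLe}. Let $\gamma$ be a minimizer, and set $H=\Lambda-1+\Phi^\hbar_\gamma+X^\hbar_\gamma$ and $N=M/h^3$. By Lemma \ref{lem:exchange}, $H$ is self-adjoint on $H^1$, is bounded below, and satisfies $H\le\Lambda-1$. The set $\Aq(M)$ is convex. Differentiating $\EHF((1-s)\gamma+s\gamma')$ at $s=0$, we find that $\gamma$ minimizes $\Tr(H\gamma')$ over $\gamma'\in\Aq(M)$. Put
\[
\mu=\sup\{\lambda:\rank\one_{(H<\lambda)}\le N\},\qquad P=\one_{(H<\mu)},\qquad P^\perp=1-P.
\]
Then $\rank P\le N$. Also $\mu\le0$, because $H\le\Lambda-1$ makes $\one_{(H<\lambda)}$ of infinite rank for $\lambda>0$. For $\gamma'\in\Aq(M)$,
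\[
\Tr\big((H-\mu)(\gamma'-P)\big)=\Tr\big(|H-\mu|P(1-\gamma')P\big)+\Tr\big(|H-\mu|P^\perp\gamma'P^\perp\big),
\]
and both terms on the right are nonnegative. For any $\eta>0$, the definition of $\mu$ provides a finite rank operator $0\le\mathcal R\le\one_{(\mu\le H<\mu+\eta)}$ of trace $N-\rank P$. With $\gamma'=P+\mathcal R$, the right side is at most $\eta N$. Hence both terms vanish for $\gamma'=\gamma$. The first gives $\gamma P=P$, and the second shows that $\gamma-P=P^\perp\gamma P^\perp$ has range in $\ker(H-\mu)$. Diagonalizing $H$ on the range of $P$, and $\gamma-P$ on $\ker(H-\mu)$, gives \eqref{EL}. \qed

\subsection{Proof of Theorem \ref{thm:classical} $(ii)$ for bounded densities}
We follow the concentration-compactness scheme of Lions \cite{Lions}, with a scaling argument of the kind used by Guo and Rein \cite{GR}. Let $\{f_n\}$ be a minimizing sequence whose densities $\rho_n$ are bounded in $L^\infty$, and let $E=\EVPm(M)$.

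For compactly supported $g\in\Ac(M)$, the function $g(\eta q,p/\eta)$ has mass $M$ and energy $O(\eta^2)-\frac\eta2D(\rho_g)$. So $E<0$. If $g\in\Ac(\theta M)$ with $0<\theta\le1$, then $g(\theta^{1/3}q,p)$ has mass $M$. Its kinetic and potential energies are those of $g$ multiplied by $\theta^{-1}$ and $\theta^{-5/3}$, respectively. Hence
\begin{equation}\label{scaling}
\EVP(g)\ge\theta^{5/3}E\qquad\text{for }g\in\Ac(\theta M),\quad0\le\theta\le1 .
\end{equation}
We also note that if $\sigma_n$ is bounded in $L^1\cap L^\infty$ and $\sigma_n\rightharpoonup\sigma$ weakly-$*$ in $L^\infty$, then
\begin{equation}\label{ptw}
\Phi[\sigma_n]\to\Phi[\sigma]\quad\text{pointwise and boundedly}.
\end{equation}
Indeed, $|x|^{-1}$ is locally integrable and vanishes at infinity.

We have $M\|\Phi[\rho_n]\|_\infty\ge D(\rho_n)\ge-2\EVP(f_n)\to2|E|$. After translations we may thus assume that $\liminf|\Phi[\rho_n](0)|>0$. Since $D(\rho_n)$ is bounded, so are the kinetic energies, and hence so is $\iint|p|f_n$. Along a subsequence, $f_n$ converges weakly-$*$ in $L^\infty$ to some $f\in\Ac(\theta M)$ with $\theta\le1$. The moment bound gives $\rho_n\rightharpoonup\rho:=\rho_f$ weakly-$*$. By \eqref{ptw}, $\Phi[\rho](0)\ne0$, so $\theta>0$.

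Let $\chi=\one_{(|q|<R)}$ and $\theta_R=M^{-1}\int\chi\rho$. In the identity
\[
\EVP(f_n)=\EVP(\chi f_n)+\EVP((1-\chi)f_n)-D\big(\chi\rho_n,(1-\chi)\rho_n\big),
\]
apply \eqref{scaling} to the first two terms on the right and let $n\to\infty$. The last term converges because, by \eqref{ptw}, $\Phi[(1-\chi)\rho_n]$ converges in $L^1(|q|<R)$. We obtain
\[
E\ge\big(\theta_R^{5/3}+(1-\theta_R)^{5/3}\big)E-D\big(\chi\rho,(1-\chi)\rho\big).
\]
Letting $R\to\infty$ and using $E<0$, we get $\theta^{5/3}+(1-\theta)^{5/3}\ge1$. This forces $\theta=1$.

Finally, $D(\rho_n-\rho)\le\int|\Phi[\rho_n-\rho]|(\rho_n+\rho)$. By \eqref{ptw}, the integral over $|q|<R$ tends to zero, and the rest has upper limit $O(1-\theta_R)$. Since $\theta_R\to1$, it follows that $D(\rho_n-\rho)\to0$. The kinetic energy is weakly-$*$ lower semicontinuous, so $f$ is a minimizer. By Theorem \ref{thm:classical} $(i)$, it is a translate of $\Q$. \qed

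\end{document}
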